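\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\pf{\noindent{\bf Proof.\ \,}}
\def\eop{\hfill$\square$\medskip}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\X{{\mathcal X}}
\def\la{\langle}
\def\ra{\rangle}
\def\refpp#1{(\ref{#1})}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\begin{document}

\begin{center}
{\Large Rootless $EE_8$ systems and their groups}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Each sublattice $EE_8\cong\sqrt2E_8$ of an integral lattice defines an
involution of that lattice. Griess and Lam classified the rootless lattices
spanned by two such sublattices. We treat any number of them. We prove that if
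the involutions form one conjugacy class of the group which they generate, and
the rank is at least $46$, then the configuration consists of diagonal copies
of $E_8$ in $E_8^{\perp m}$, or is one of four exceptions, of ranks $48$, $48$,
$56$ and $64$. The bound $46$ is sharp. With no hypothesis on rank or
conjugacy, we determine the nonabelian composition factors of the groups
generated by such involutions. They are the alternating groups and exactly $33$
others. The same list holds for the Miyamoto groups of the vertex operator
algebras $V_L^+$ with $L$ rootless.
\end{abstract}

\tableofcontents

\section{Introduction}

All lattices in this article are positive definite. An integral lattice is
{\it rootless} if it has no vector of norm $2$. We write $EE_8$, $AA_n$, $DD_n$
for $\sqrt2$ times the corresponding root lattice. Our objects of study are
the following analogues of root systems.

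\begin{nota}\label{system}
Let $M\cong EE_8$ be a sublattice of an integral lattice. The orthogonal map
$t_M$ which is $-1$ on $M$ and $1$ on $M^\perp$ preserves that lattice, because
$2M^*=M$. A {\it rootless $EE_8$ system}, or simply a {\it system}, is a
nonempty set $\X$ of $EE_8$-sublattices of a rootless integral lattice such that
$t_M(\X)=\X$ for all $M\in\X$. Put
\[
L(\X):=\sum_{M\in\X}M,\qquad G(\X):=\la t_M\mid M\in\X\ra .
\]
The {\it rank} of $\X$ is the rank of $L(\X)$. We call $\X$ {\it transitive}
if $G(\X)$ is transitive on $\X$.
\end{nota}

Any set of $EE_8$-sublattices of a rootless lattice generates a system with the
same span and the same group. Each orbit of $G(\X)$ on $\X$ is again a system.
By induction, $\X$ is a disjoint union of transitive systems whose groups are
subnormal in $G(\X)$. So transitive systems take the place of irreducible
simply laced root systems.

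\begin{nota}\label{examples}
Let $E:=E_8$. A subgroup $H\le O(E)$ is {\it rootless} if the lattice
$[E,H]:=\sum_{h\in H}(h-1)E$ is rootless. For $x\in E$, let $x^{(i)}$ be the
copy of $x$ in the $i$-th summand of $E^{\perp m}$. For $m\ge3$ and rootless
$H$, the {\it diagonal system} $\X(m,H)$ consists of the lattices
\[
M_{ij}(h):=\{x^{(i)}-(hx)^{(j)}\mid x\in E\},\qquad i\ne j,\quad h\in H .
\]

For $\Phi=E_6,E_7,E_8$, let $\X(\Phi)$ be the set of sublattices
$a\otimes E$ of $\Phi\otimes E$, where $a\in\Phi$ has norm $2$. Define
$\X(K_{12})$ in the same way inside $K_{12}\otimes_{\ZZ[\omega]}E$. Here
$K_{12}$ is the Coxeter--Todd lattice, taken as a unimodular Hermitian lattice
of rank $6$ and minimum $2$ over the Eisenstein integers, and $\omega$ acts on
$E$ as a fixed point free isometry of order $3$. The form is
$(a\otimes x,b\otimes y)=(\la a,b\ra x,y)$.
\end{nota}

Our first main result says that these are the only examples of large rank.

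\begin{thm}\label{main1}
A transitive rootless $EE_8$ system of rank at least $46$ is isometric to one
of the following.

(i) A diagonal system $\X(m,H)$ with $m\ge6$. The integer $m$ and the conjugacy
class of the rootless subgroup $H\le O(E_8)$ are uniquely determined.

(ii) One of $\X(E_6)$, $\X(K_{12})$, $\X(E_7)$, $\X(E_8)$, which have ranks
$48$, $48$, $56$, $64$.

\noindent There is a transitive system of rank $45$ which is not diagonal.
\end{thm}

The second main result applies to all systems.

\begin{thm}\label{main2}
A nonabelian finite simple group is a composition factor of $G(\X)$ for some
rootless $EE_8$ system $\X$ if and only if it is an alternating group or one of
the $33$ groups in Table 1.
\end{thm}

\begin{center}
Table 1: {\bf The composition factors which are not alternating}\\
\smallskip
\begin{tabular}{|l|l|}
\hline
Groups & A source of examples\\ \hline\hline
$U_4(2)$, $U_4(3)$, $Sp_6(2)$, $\Omega_8^+(2)$ & the systems of \refpp{main1}(ii)\\ \hline
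$L_2(7)$, $L_2(11)$, $L_3(3)$, $L_3(4)$, $U_3(3)$, & the Leech lattice\\
$U_3(4)$, $U_3(5)$, $U_5(2)$, $U_6(2)$, $G_2(4)$, & \\
$M_{11}$, $M_{12}$, $M_{22}$, $M_{23}$, $M_{24}$, $J_2$, & \\
$HS$, $McL$, $Suz$, $Co_3$, $Co_2$, $Co_1$ & \\ \hline
$L_2(25)$, $PSp_4(5)$ & Borcherds' lattice, rank $26$\\ \hline
$PSp_6(3)$ & the Bacher--Venkov lattice, rank $28$\\ \hline
$L_5(2)$, $Sp_8(2)$, $\Omega_8^-(2)$, $\Omega_{10}^+(2)$ & the Barnes--Wall lattice, rank $32$\\ \hline
\end{tabular}
\end{center}

We give two applications. One characterizes the Leech lattice. The other
concerns Ising vectors (simple conformal vectors of central charge $\frac12$),
which were the original reason to study $EE_8$-sublattices.

\begin{coro}\label{leech}
If $Co_1$ is a composition factor of $G(\X)$, then the Leech lattice is an
orthogonal direct summand of $L(\X)$.
\end{coro}

\begin{coro}\label{voa}
As $L$ ranges over the rootless even lattices, the nonabelian composition
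factors of the groups generated by sets of Miyamoto involutions $\tau_e$, for
Ising vectors $e\in V_L^+$, are exactly the alternating groups and the groups
in Table 1.
\end{coro}

Griess and Lam found the eleven rootless $EE_8$ pairs in \cite{GL1}. In
\cite{GL2} they showed that these are pairs of diagonal copies of $E_8$, indexed
by the classes of nontrivial rootless elements of $O(E_8)$. Theorem \ref{main1}
shows that their model, with subgroups in place of elements, accounts for all
but finitely many transitive systems. Particular larger configurations appear
in \cite{Gr1,GL3}, and the tensor products of root lattices with $E_8$ appear in
\cite{CL}. Shimakura \cite{Sh} determined the individual Ising vectors of
$V_L^+$. We know of no earlier general classification beyond pairs.

Our proofs use the list of pairs and the classification of finite simple
groups. The device of bounding the degree of a representation by a number of
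conjugate generators is taken from Guralnick and Saxl \cite{GS}. The main
additional difficulty is that $G(\X)$ may be reducible on $L(\X)$ and may have
large normal subgroups. We do not list the finitely many transitive systems of
rank at most $45$.

\bigskip

{\bf Conventions.} Groups act on the left, and representations are complex. A
representation is {\it rational} if it can be realized over $\QQ$. Constituents
are irreducible and are counted with multiplicity. A group is {\it involved} in
another if it is a quotient of a subgroup. Character tables and maximal
subgroups of individual groups are quoted from \cite{Atlas}. For lattices, see
\cite{CS}.

\section{About $EE_8$ systems}

Let $\X$ be a system. Then $L(\X)$ is even. For $M\in\X$, each nonzero coset of
$M$ in $M^*=\frac12M$ contains a vector of norm $1$ or $2$. Hence $M$ is the full
sublattice of $L(\X)$ negated by $t_M$. In particular, $t_M$ determines $M$.

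\begin{prop}[\cite{GL1,GL2,Sa}]\label{pairs}
Let $M\ne M'$ be members of a system and let $g:=t_Mt_{M'}$. Then
$2\le|g|\le6$, and the following hold.

(i) If $|g|=2$, then $M\cap M'\cong0$, $AA_1$, $AA_1\perp AA_1$ or $DD_4$.

(ii) If $|g|=3$, then $M\cap M'\cong0$ or $AA_2$.

(iii) If $|g|=5$, then $g-1$ has rank $16$.

(iv) If $|g|=6$, then some eigenvalue of $g$ is a primitive sixth root of unity.
\end{prop}

\pf The bound $|g|\le6$ is a hypothesis in \cite{GL1}, so we recall why it
holds. Let $J:=(M+M')\perp AA_1$. The lattices $M,M'$ define Ising vectors $e,e'$
in the positive definite real form of $V_J^+$ \cite{DLMN}. The automorphisms
$\tau_e,\tau_{e'}$ of $V_J$ act on $(V_J)_1=\CC\otimes J$ as $t_M,t_{M'}$. By
Sakuma's theorem \cite{Sa}, $(\tau_e\tau_{e'})^n$ is trivial on $V_J^+$ for some
$1\le n\le6$. So $g^n$ is trivial on the symmetric square of $\CC\otimes J$.
Since it fixes the summand $AA_1$, we get $g^n=1$.

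By \cite{GL1} and \cite[Section 5]{GL2}, the pair is isometric to
$M_{12}(1),M_{12}(h)$ for an element $h$ in \cite[Table 2]{GL2}. Then $g$ acts
on $E\perp E$ as $h\oplus h^{-1}$, and $M\cap M'$ is $\sqrt2$ times the fixed
lattice of $h$. Statements (i)--(iv) can be read from that table. \eop

\begin{lem}\label{diagonal}
$\X(m,H)$ is a transitive system. For $m\ge6$, its isometry type determines $m$
and the conjugacy class of $H$. If $H\le O(E)$ is not rootless, then the sum of
the $M_{ij}(h)$ has roots.
\end{lem}

\pf The involution of $M_{ij}(h)$ interchanges $x^{(i)}$ with $(hx)^{(j)}$ and
fixes the other summands. It lies in $H\wr Sym_m$, which permutes the set
$\X(m,H)$. Two members whose index sets meet in one point give involutions with
product of order $3$. This proves transitivity. The sum of the members is
$\{(x_1,\dots,x_m)\mid\sum x_i\in[E,H]\}$. As every root of $E^{\perp m}$ lies in
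one summand, this lattice is rootless exactly when $H$ is.

Let $m\ge6$. Then $Alt_m$ is the only chief factor of the group which is
nonabelian and simple. So $m$, the map to $Sym_m$ and the sets
$\X_{ij}:=\{M_{ij}(h)\mid h\in H\}$ are intrinsic. Twice the orthogonal
projection is an isometry from any member of $\X_{ij}$ to any member of
$\X_{jl}$, $l\ne i$. Fix $M\in\X_{12}$. The composites $M\to M'\to M''\to M$,
with $M'\in\X_{23}$ and $M''\in\X_{31}$, form the subset $-H$ of
$O(M)\cong O(E)$. \eop

\begin{lem}\label{tensor}
For $\Phi=E_6,E_7,E_8,K_{12}$, the set $\X(\Phi)$ is a transitive system. Its
group is the Weyl group of $\Phi$ or, for $K_{12}$, the complex reflection
group $G_{34}=6.U_4(3).2$.
\end{lem}

\pf The involution of $a\otimes E$ is $s_a\otimes1$, where $s_a$ is the
reflection in $a$. So we need only see that the tensor product is rootless. We
use a standard estimate (compare \cite[Chapter 7]{Ki}). Write a nonzero vector
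as $\sum_{i=1}^ka_i\otimes x_i$ with $k$ minimal. Its norm is at least
$k(\det B_1\det B_2)^{1/k}$, where $B_1,B_2$ are the Gram matrices of the $a_i$
and of the $x_i$. For $K_{12}$, we use on $E$ the Hermitian form whose real part
is the given form; then $\det B_2\ge(2/\sqrt3)^k$, since $E$ is integral. In all
cases $\det B_1,\det B_2\ge1$, and $\det B_2>1$ if $k=2$. So the norm exceeds $2$
if $k\ge2$. It is at least $4$ if $k=1$. \eop

The next lemma will supply most of our other examples.

\begin{lem}\label{unimodular}
Let $J$ be a unimodular lattice of minimum norm at least $3$. If the sublattice
$B$ negated by an involution of $J$ has rank $8$, then $B\cong EE_8$.
\end{lem}

\pf The projection of $J$ to $\QQ\otimes B$ is $B^*$, so $2B^*\le B$. Hence
$C:=\sqrt2B^*$ is integral, $2C^*\le C$, and $C^*=B/\sqrt2$ has minimum at least
$3/2$. Let $C'$ be a maximal integral lattice between $C$ and $C^*$. The map
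$x\mapsto(x,x)$ is a homomorphism from $C'^*/C'$ to $\frac12\ZZ/\ZZ$, injective
by maximality. If $\det C'=2$, then $C'\perp A_1$ has a unimodular overlattice.
So $C'$ is the annihilator of a root in $\ZZ^9$ or $E_8\perp\ZZ$, and it contains
a vector of norm $1$. This is impossible. Thus $C'$ is unimodular with no vector
of norm $1$, that is, $C'\cong E_8$. As $E_8$ has covering radius $1$, we get
$C^*=C'$. \eop

\section{About involutions of small degree}

\begin{nota}\label{nu}
Let $Y$ be a finite group generated by the conjugates of an involution $t$. For
a $Y$-module $U$, let $d=d_U$ be its dimension, $\chi$ its character, and
$\nu=\nu_U$ the dimension of the $(-1)$-eigenspace of $t$.
\end{nota}

\begin{rem}\label{rational}
Suppose that $t=t_M$ and $Y\le G(\X)$. The numbers $\nu_U$, for the constituents
$U$ of $\CC\otimes L(\X)$, have sum $8$. A constituent which is not rational
comes with a second one having the same $d$ and $\nu$, namely a Galois conjugate
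or another copy. So $U$ is rational if $\nu_U>4$.
\end{rem}

\subsection{Clifford theory}

\begin{lem}\label{types}
Let $U$ be irreducible with $d>1$ and $\nu\le8$. Let $\Gamma$ be the image of
$Y$ in $GL(U)$. Then $U$ has one of the following types.

(I) $U$ is a direct sum of $n>1$ blocks of dimension $b$, which are permuted
primitively. If $t$ has $k$ two-cycles on them, then $k\ge1$ and $\nu\ge kb$.

(T) $\Gamma\le GL(U_1)\otimes GL(U_2)$, where $1<\dim U_i\le\nu$. Also $d\le4\nu$.

(E) $\Gamma$ has an irreducible normal $p$-subgroup $R$ such that
$\bar R:=R/Z(R)$ is a chief factor of order $d^2$. It is a symplectic space, on
which $\Gamma$ acts with solvable kernel. For $g\in\Gamma$, $|\chi(g)|^2$ is $0$
or $|C_{\bar R}(g)|$. We have $d\le4\nu$, and $d\le3\nu$ if $p$ is odd. If $U$ is
rational, then $p=2$ and $\Gamma$ preserves a quadratic form of plus type on
$\bar R$.

(Q) $\Gamma$ has an irreducible quasisimple normal subgroup, so that
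$\Gamma/Z(\Gamma)$ is almost simple.

(P) $d\le4\nu$, and every almost simple quotient of $\Gamma$ has socle $Alt_5$.
\end{lem}

\pf Assume that $U$ is primitive. Take a normal subgroup $R$ of $\Gamma$ which is
minimal subject to not consisting of scalars. Then $U$ is homogeneous for $R$,
$Z(R)$ is scalar, and $R/Z(R)$ is a chief factor.

If $R$ is reducible, we get a tensor decomposition, and $t=t_1\otimes t_2$ with
$t_i^2=1$. Neither $t_i$ is scalar, as the conjugates of $t$ generate $\Gamma$.
Let $t_i$ have eigenvalues $1,-1$ with multiplicities $a_i,b_i\ge1$. Then
$\nu=a_1b_2+a_2b_1\ge\dim U_i$. If $d>4\nu$, then $\chi(t)>d/2$, and after
changing both signs we may assume that $a_i>3b_i$ for $i=1,2$. Now $\nu\le8$
forces $a_i=4$, $b_i=1$ and $d=25<4\nu$, a contradiction. So (T) holds.

Let $R$ be irreducible with $\bar R$ abelian. Representatives of $\bar R$ form a
basis of $End(U)$, on which $\Gamma$ acts monomially. This gives the formula for
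$|\chi(g)|^2$. The integer $|\chi(t)|$ is therefore $0$ or a power of $p$ less
than $d$. So $|\chi(t)|\le d/p$, and the bounds on $d$ follow. If $U$ is
rational, then $|Z(R)|=2$ and $R$ is extraspecial of plus type. So (E) holds.

Otherwise $R$ is an irreducible central product of $\ell$ quasisimple groups,
permuted transitively. If $\ell=1$, we have (Q). If $\ell>1$, then $t$
interchanges two tensor factors, so $|\chi(t)|\le d/2$. Thus $d\le4\nu\le32$ and
$\ell\le5$. An almost simple quotient of $\Gamma$ has $R$ in its kernel, and so
its socle is involved in $Sym_\ell$. This is (P). \eop

\begin{nota}\label{N}
Suppose that $Y$ maps onto an almost simple group $A=\la S,\bar t\,\ra$ with
socle $S$, where $\bar t$ is the image of $t$. Let $K$ be the kernel. If two
normal subgroups of $Y$ do not lie in $K$, then neither does their commutator.
So there is a unique smallest normal subgroup $N$ not contained in $K$. It is
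perfect and maps onto $S$. Any action of $Y$ in which $N$ acts nontrivially has
its kernel in $K$.
\end{nota}

\begin{lem}\label{blocks}
Let $U$ be as in \refpp{types}, with $N$ acting nontrivially. Suppose that $U$
has type (T), or has type (I) with $N$ fixing every block. Then $S$ is involved
in a finite subgroup of $PGL_j(\CC)$ for some $j\le\nu$, and $d\le4\nu$.
\end{lem}

\pf In type (T), the perfect group $N$ has nontrivial image in some $PGL(U_i)$,
and we are done. In type (I), let $N_0$ be the kernel of $N$ on a block. If $N_0$
maps onto $S$, so does the intersection of its $Y$-conjugates, which contains
their iterated commutator. That intersection would be $N$, but it acts trivially
on $U$. Hence $N_0\le K$, and $S$ is involved in a finite subgroup of
$PGL_b(\CC)$, where $b\le\nu$.

Since $[N,t]\not\le K$, it also follows that $t$ acts nontrivially on each of the
$f=n-2k$ blocks which it fixes. So $kb+f\le\nu\le8$. If $d>4\nu$, then
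$(b-4)f>2kb$. This gives $b\ge5$, then $f\le3$, and then $b>12$, which is
impossible. \eop

\subsection{Quoted results on simple groups}

For an involution $\bar t\in Aut(S)$, let $\alpha$ be the least number of
$S$-conjugates of $\bar t$ which generate $A=\la S,\bar t\,\ra$. In type (Q), with
$\Gamma/Z(\Gamma)=A$, the negated spaces of $\alpha$ suitable conjugates of $t$
span $U$. Similarly, suppose that $A$ is transitive of degree $n$ and that
$\bar t$ has $k$ two-cycles. Then the two-cycles of $\alpha$ suitable conjugates
connect the $n$ points. Thus, in these two situations,
\begin{equation}\label{degree}
d\le\alpha\nu\qquad\text{and}\qquad n\le\alpha k+1. \tag{$*$}
\end{equation}

\begin{thm}[\cite{GS,DPZ}]\label{generation}
Let $S=Alt_m$. Then $\alpha\le5$ if $m\le6$. If $m\ge7$, then $\alpha=m-1$ for a
transposition and $\alpha\le m/2$ otherwise. If $S$ is not alternating, then
$\alpha\le\beta(S)$, where $\beta(S)$ is as follows.
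\begin{center}
\begin{tabular}{|l|l|}
\hline
$S$ & $\beta(S)$\\ \hline\hline
$L_2(q)$, $U_3(q)$ & $4$\\
$L_3(q)$ & $3$, or $4$ if $q$ is a square\\
$L_4(q)$, $U_4(q)$ & $6$\\
$PSp_4(q)$, $q>3$ & $5$\\
other classical groups, of dimension $n\ge5$ & $n$, or $n+1$ for $Sp_n(2^a)$\\
exceptional groups of untwisted rank $\ell$ & $\ell+3$, or $8$ for $F_4(q)$\\
sporadic groups & $8$\\ \hline
\end{tabular}
\end{center}
\end{thm}

For the last line, note that by the Baer--Suzuki theorem two conjugates of
$\bar t$ generate a group containing an element of odd prime order. At most four
conjugates of that element generate $S$ \cite[Theorem 3.1]{DPZ}.

Let $\rho(S)$ be the least degree of a nontrivial projective representation of
$S$. These numbers are given in \cite{TZ,Lu,Atlas}. Comparing them with
\refpp{generation}, we obtain the following list.

\begin{lem}\label{list}
Suppose that $S$ is not alternating and that $\rho(S)\le8\beta(S)$. Then $S$ is in
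Table 1, or is $L_2(q)$ with $q\le65$, or is one of the groups below. The number
in brackets is $\rho(S)$.
\begin{gather*}
L_4(3)\,[26],\quad U_7(2)\,[42],\quad Sp_4(4)\,[18],\quad PSp_4(7)\,[24],\quad PSp_4(9)\,[40],\\
PSp_8(3)\,[40],\quad \Omega_7(3)\,[27],\quad Sz(8)\,[14],\quad G_2(3)\,[14],\quad {}^3D_4(2)\,[26],\\
{}^2F_4(2)'\,[26],\quad F_4(2)\,[52],\quad J_1\,[56],\quad J_3\,[18],\quad He\,[51],\quad Ru\,[28].
\end{gather*}
\end{lem}

\begin{thm}[\cite{FT}]\label{feittits}
If $S$ is involved in a finite subgroup of $PGL_j(\CC)$ and $j\le15$, then
$\rho(S)\le j$.
\end{thm}

Indeed, for any $j$ the only alternative in \cite{FT} is that $S\le Sp_{2n}(2)$
with $2^n\le j$. For $n\le3$ this also gives $\rho(S)\le j$.

\begin{thm}[{\cite[Theorem 1, Remark 1, Corollary 2]{BG}}]\label{fpr}
Let $P$ be a primitive permutation group generated by the conjugates of an
involution which fixes a proportion $\varphi$ of the points. If $\varphi>1/2$,
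then $P$ is almost simple. If $\varphi>1/\sqrt3$, then $P$ is $Alt_m$ or $Sym_m$
acting on $j$-subsets, where $1\le j<m/2$.
\end{thm}

The product actions allowed in \cite{BG} do not arise here. In those, the
involution lies in the base group, and then so does $P$.

\subsection{Symmetric groups}

\begin{lem}\label{sym}
Let $U$ have type (Q), with $\nu\le8$ and $\Gamma/Z(\Gamma)=Alt_m$ or $Sym_m$.

(i) Suppose that $m\ge6$ and that $\bar t$ is a transposition. Then one of the
following holds.
\begin{itemize}
\item[(a)] $U$ is the deleted permutation module, and $t$ acts as $\bar t$.
\item[(b)] $d=2\nu$. Here $\nu\ge4$ if $m\ge7$, and $\nu\ge8$ if $m\ge9$.
\item[(c)] $d\le m\nu/2$. Here $\nu\ge m-3$ if $m\ge7$.
\end{itemize}

(ii) Suppose that $m\ge12$ and that $\bar t$ is not a transposition. Then $U$ is
the deleted permutation module, and $t$ acts as $\pm\bar t$.
\end{lem}

\pf Spin characters vanish on $\bar t$, since its cycle type has an even part and
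a repeated part. Their degrees give (b) in case (i), and exclude them in case
(ii).

(i) We may now assume that $U$ is the Specht module of a partition $\lambda$,
with $t$ acting as $\bar t$. Let $\lambda\ne(m-1,1)$. By Frobenius' formula,
$\chi(t)/d$ is the sum of the contents of $\lambda$ divided by $\binom m2$. It is
monotone for the dominance order, and so is at most its value $1-4/m$ at
$(m-2,2)$. Thus $d\le m\nu/2$. The negated space of $t$ is the $Sym_{m-2}$-module
obtained by removing vertical strips of size $2$ from $\lambda$. Let $m\ge7$.
Since $\lambda\ne(m),(m-1,1),(1^m)$, this module has a constituent which is
neither trivial nor the sign. So $\nu\ge m-3$.

(ii) By \eqref{degree} and \refpp{generation}, $d\le4m<m(m-3)/2$. The only
nontrivial irreducible module for $Alt_m$ of such a degree is the deleted
permutation module (see \cite{Ra}). \eop

\section{Eliminating simple groups}

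In this section we prove the ``only if'' part of \refpp{main2}. Let $S$ be a
nonabelian composition factor of $G:=G(\X)$, and let $V:=\CC\otimes L(\X)$. We
may assume that $S$ is neither alternating nor $U_4(2)$. Then $|S|$ has a prime
divisor greater than $5$.

Consider a chief factor $S^\ell$ of $G$. If $\ell>1$, some $t=t_M$ moves one of
its simple factors. For $s$ in that factor, $t\cdot sts^{-1}$ has order $|s|$.
This contradicts \refpp{pairs}. So $\ell=1$, and some $t=t_M$ induces a
nontrivial automorphism $\bar t$ of $S$.

\begin{nota}\label{minimal}
Let $A:=\la S,\bar t\,\ra\le Aut(S)$. Let $Y\le G$ be minimal subject to
containing $t$ and inducing $A$ on $S$. By minimality, $Y$ is generated by the
$Y$-conjugates of $t$, and $Y=N\la t\ra$ in the notation of \refpp{N}.
\end{nota}

\begin{lem}\label{four}
Let $U$ be any $Y$-constituent of $V$ on which $N$ acts nontrivially. Then one
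of the following holds.

(i) $S$ is involved in $Sym_{16}$ or in a finite subgroup of $PGL_j(\CC)$,
$j\le8$. In particular, $\rho(S)\le15$.

(ii) $U$ has type (E), $d=16$ or $32$, and $S$ is involved in $\Omega_{10}^+(2)$.

(iii) $U$ has type (I), the group induced on the blocks is $A$, and
$n\le8\beta(S)+1$.

(iv) $U$ has type (Q), $\Gamma/Z(\Gamma)=A$ and $d\le\beta(S)\nu$.
\end{lem}

\pf Type (P) is impossible. Type (T) gives (i), by \refpp{blocks} and
\refpp{feittits}. Type (Q) gives (iv).

Consider type (I). If $t$ fixes no block, then $d=2\nu\le16$. If $N$ moves a
block, $S$ is involved in $Sym_{16}$; if not, \refpp{blocks} applies. So (i)
holds. Suppose that $t$ fixes a block. Its stabilizer $Y_1$ is a maximal subgroup
containing $t$, so it does not induce $A$. Thus $Y_1K\ne Y$ and $K\le Y_1$. Also
$N\not\le Y_1$, as $Y=N\la t\ra$. So $K$ is the kernel on the blocks, and (iii)
holds.

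Consider type (E). If $p$ is odd, then $U$ is not rational, so $\nu\le4$ and
$d\le12$. Then $S$ is involved in $Sp_4(3)$ or in $SL_2(p)$ with $p\le11$, and
(i) holds. It also holds if $d\le8$. If $d=16$, then $S$ is involved in
$Sp_8(2)\le\Omega_{10}^+(2)$. If $d=32$, then $\nu=8$, so $U$ is rational and $S$
is again involved in $\Omega_{10}^+(2)$. \eop

A nonabelian simple group whose order divides
$|\Omega_{10}^+(2)|=2^{20}\cdot3^5\cdot5^2\cdot7\cdot17\cdot31$ is alternating,
or in Table 1, or $Sp_4(4)$, or $L_2(q)$ with $q\le31$ \cite{Atlas}. So in every
case $S$ satisfies the conclusion of \refpp{list}. It remains to remove the
groups which are not in Table 1. We note that if $\bar t$ inverts $x\in S$, then
$x^2$ is a product of two conjugates of $\bar t$. So $|x^2|\le6$.

\subsection{Products of large order}

\begin{lem}\label{l2}
If $S=L_2(q)$, then $q\in\{7,11,16,25\}$, and $\bar t$ is a field automorphism if
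$q=16$. Also, $S$ is not $Sz(8)$ or $G_2(3)$.
\end{lem}

\pf An involution of $PGL_2(q)$ inverts a cyclic subgroup of order $q+1$, and its
class is a single $L_2(q)$-class. So if $\bar t\in PGL_2(q)$, then
$(q+1)/(2,q-1)\le6$, whence $q=7$ or $11$. Otherwise $\bar t$ is a field
automorphism and $q\in\{16,25,49,64\}$. It inverts an element of order $7$ if
$q=49$, and one of order $9$ if $q=64$.

There is one class of involutions in $Aut(Sz(8))$, and it meets a dihedral group
of order $14$. There are two in $Aut(G_2(3))$, and both meet a subgroup
$PGL_2(13)$. In each case $\bar t$ inverts an element of order $7$. \eop

\subsection{Representations which are too large}

\begin{lem}
$S$ is none of $U_7(2)$, $PSp_4(7)$, $PSp_4(9)$, $PSp_8(3)$, $\Omega_7(3)$,
${}^3D_4(2)$, ${}^2F_4(2)'$, $F_4(2)$, $J_1$, $J_3$, $He$, $Ru$.
\end{lem}

\pf These groups have $\rho(S)>15$, are not involved in $\Omega_{10}^+(2)$, and
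have no proper subgroup of index at most $65$. So \refpp{four}(iv) holds.

For the first four groups, $U$ is a Weil module \cite{TZ}. Its character on the
quasisimple group is either nonreal or of indicator $-1$. So $\nu\le4$ by
\refpp{rational}, and $d\le4\beta(S)=28,20,20,32$, respectively. These numbers are
less than $\rho(S)$.

For $\Omega_7(3)$ and $J_3$, we have $d=27$ and $18$. Here $U$ is not rational,
while the character tables give $\nu\ge6$. For the remaining groups, in the order
listed, $d$ is $26$ or $52$; $26$ or $27$; $52$; $56$; $51$; $28$. In each case
the tables give $\nu\ge10$. \eop

\subsection{The last three groups}

Here we need the finer information in \refpp{pairs}.

\begin{lem}
$S$ is not $L_4(3)$.
\end{lem}

\pf Cases (i) and (ii) of \refpp{four} are impossible. In case (iii), $n=40$ and
$\bar t$ has at least $13$ two-cycles, which is too many. So (iv) holds and
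$d\le48$. The character table shows that $\nu\le8$ only when $d=26$, $\nu=6$, and
$\bar t$ lies in a class of $117$ $3$-transpositions. Hence $N$ acts
nontrivially on just one constituent $U$, and $N\cong L_4(3)$. The sublattice $F$
of $M$ fixed by $N$ has rank $2$, and it lies in every $N$-conjugate of $M$.

Choose $N$-conjugates $M',M''$ of $M$ with $|t\,t_{M'}|=3$ and
$|t\,t_{M''}|=2$. By \refpp{pairs}(ii), $F\cong AA_2$. The involution
$g:=t\,t_{M''}$ lies in $N$, so it has trace $6$ or $2$ on $U$. Thus $g-1$ has
rank $10$ or $12$, and $M\cap M''$ has rank $3$ or $2$. In the second case
$M\cap M''=F$. Both cases contradict \refpp{pairs}(i). \eop

\begin{lem}
$S$ is not $L_2(16)$ or $Sp_4(4)$.
\end{lem}

\pf First, $\bar t$ inverts an element of order $5$. For $L_2(16)$, this follows
from \refpp{l2}. For $Sp_4(4)$, the class $2C$ inverts an element of order $17$
and is excluded. Root involutions lie in subgroups $SL_2(4)$, and an outer
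involution interchanges the factors of some $SL_2(4)\times SL_2(4)$. So there is
an $N$-conjugate $t'$ of $t$ such that $x:=tt'\in N\setminus K$ has order $5$. By
\refpp{pairs}(iii), $x-1$ has rank $16$ on $V$.

Let $U$ be as in \refpp{four}. Case (i) is impossible, as $17$ divides $|S|$ and
$\rho(S)>8$. Consider case (ii). If $d=16$, then $U$ is not rational, since $17$
does not divide $|\Omega_8^+(2)|$. So $\nu\le d/4$ for both values of $d$, and
the fixed space of $x$ on $U$ has dimension at least $d/2$. But $C_{\bar R}(x)$
has index at least $16$ in $\bar R$, so $|\chi(x^i)|\le d/4$ for $1\le i\le4$.
The fixed space therefore has dimension at most $2d/5$, a contradiction.

We claim that in the other cases $\nu\ge6$ and $x-1$ has rank at most $12$ on
$U$. If $S=Sp_4(4)$, there is no proper subgroup of index less than $85$, so (iv)
holds. The character table gives $d=18$ and $\nu=6$, and the claim follows. Let
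$S=L_2(16)$. In case (iii), $n=17$ and $k=6$, so $b=1$; also $x$ has three
five-cycles. In case (iv), $d=15$, $16$ or $17$. In both cases $x-1$ has rank
between $12$ and $14$. So $\nu\ge6$, $U$ is rational, and the rank is divisible
by $4$. This proves the claim.

Hence $U$ is the only constituent on which $N$ acts nontrivially, and $x-1$ has
rank at most $12$ on $V$. This is a contradiction. \eop

\section{How the surviving groups occur}

Suppose that a group of isometries of a rootless lattice contains $t_M$, and has
a simple chief factor $S$ on which $t_M$ acts nontrivially. Then the orbit of $M$
is a system whose group has $S$ as a composition factor. The systems $\X(m,1)$
give the alternating groups, and \refpp{tensor} gives the first row of Table 1.
The four lattices in the other rows are unimodular of minimum at least $3$. By
\refpp{unimodular}, it is enough to find suitable involutions with $\nu=8$.

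\medskip\noindent{\bf The Leech lattice.}
We need involutions of trace $8$ in $Co_0$. Those of $M_{23}$ have this trace.
This accounts for $L_2(7)$, $L_2(11)$, $L_3(4)$ and the Mathieu groups. The
subgroups $U_6(2)$, $HS$, $McL$, $Co_3$, $Co_2$ and $Co_0$ all contain $M_{22}$,
acting with character $1+1+1+21$. The group $U_3(5)$ lies in $McL$, which has one
class of involutions. Finally, $6.Suz$ acts with two characters of degree $12$.
The preimages in $6.Suz$ of $Suz$, $G_2(4)$, $J_2$, $U_3(3)$, $U_3(4)$, $U_5(2)$
and $L_3(3)$ each contain an involution on which these characters have value $4$.

\medskip\noindent{\bf Rank 26.}
The unimodular lattice of rank $26$ and minimum $3$ has a group of order
$4|PSp_4(5)|$ with composition factor $PSp_4(5)$ \cite{Bo}. Rationality forces
$PSp_4(5)$ to act with its two Weil characters of degree $13$. On
$SL_2(5)\times SL_2(5)$, each restricts as $3\otimes3+2\otimes2$. The element
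$(-1,1)$ negates just the second summand, so it has $\nu=4+4$. In $\Omega_5(5)$
this element is the negative of a reflection. It acts nontrivially on the factor
$\Omega_4^-(5)\cong L_2(25)$ of the stabilizer of a suitable $1$-space orthogonal
to the reflecting vector.

\medskip\noindent{\bf Rank 28.}
The lattice of \cite{BV} admits $Sp_6(3)$, which acts with its two Weil
characters of degree $14$. On $SL_2(3)\times Sp_4(3)$, each restricts as
$2\otimes5+1\otimes4$. The element $(1,-1)$ negates just the second summand, so
again $\nu=4+4$.

\medskip\noindent{\bf Rank 32.}
The Barnes--Wall lattice has group $2^{1+10}_+.\Omega_{10}^+(2)$ \cite{Gr2}. With
coordinates indexed by $\FF_2^5$, the sign change on a $3$-dimensional subspace
is an isometry with $\nu=8$. It maps to a long root element of
$\Omega_{10}^+(2)$. The natural subgroups $L_5(2)$, $Sp_8(2)$ and $\Omega_8^-(2)$
contain long root elements, and we take their preimages.

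\medskip
This completes the proof of \refpp{main2}.

\medskip\noindent{\bf Proof of \refpp{leech}.}
Take $S=Co_1$ in \refpp{minimal}. Only case (iv) of \refpp{four} can hold, with
$d=24$ and $\nu=8$. So $U$ is the only nontrivial constituent and $Y\cong Co_0$.
The $Y$-conjugates of $M$ span a $Co_0$-lattice $J$ of rank $24$. The Leech
lattice is irreducible modulo every prime, so $J$ is similar to it. In both
lattices $t$ negates a copy of $EE_8$, so the scale is $1$. A unimodular
sublattice is an orthogonal direct summand. \eop

\noindent{\bf Proof of \refpp{voa}.}
By \cite{Sh}, each Ising vector $e\in V_L^+$ is one of the standard ones attached
to a sublattice $AA_1$ or $M\cong EE_8$ of $L$. Accordingly, $\tau_e\in Aut(V_L)$
acts on $(V_L)_1$ as $1$ or as $t_M$, and every $t_M$ occurs. Consider a subgroup
of $Aut(V_L)$ generated by such involutions. Its kernel on $(V_L)_1$ is abelian,
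and its kernel on $V_L^+$ has order at most $2$. Now apply \refpp{main2}. \eop

\section{Eliminating constituents in large rank}

\begin{nota}
From now on, $\X$ is transitive of rank at least $46$. Put $G:=G(\X)$ and
$V:=\CC\otimes L(\X)$, and fix $t=t_M$ with $M\in\X$. We use \refpp{nu} with
$Y=G$. Every constituent of $V$ has $\nu\ge1$. Let $W$ be a constituent for which
$d/\nu$ is largest. Then $d_W/\nu_W>45/8$, that is, $\chi_W(t)/d_W>29/45$.
\end{nota}

\subsection{The constituent $W$}

\begin{prop}\label{W}
One of the following holds.

(A) There is a map $\pi$ of $G$ onto $Sym_m$ or $Alt_m$ such that $\pi(t)$ has $k$
two-cycles, where $k\in\{1,2\}$ and $m\ge6k$. Moreover, $W$ is the deleted
permutation module of $\pi$, or is a sum of $m$ blocks permuted by $\pi$.

(B) $t$ is a reflection on $W$, and $G$ acts on $W$ as $G_{34}$ or as the Weyl
group of $E_6$, $E_7$ or $E_8$.
\end{prop}

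\pf By \refpp{types}, $W$ has type (I) or (Q).

In type (I), $n/k>45/8$, so $t$ fixes more than $29/45>1/\sqrt3$ of the blocks.
By \refpp{fpr}, the blocks are permuted as the $j$-subsets of an $m$-set,
$m\ge5$. We have $\binom{m-2}{j-1}\le k\le8$. If $j\ge2$, then $j=2$ and $m\le10$,
and so $n/k\le\binom m2/(m-2)\le45/8$. Thus $j=1$.

In type (Q), let $S$ be the socle of $\Gamma/Z(\Gamma)$. By \eqref{degree},
$\alpha\ge6$. Suppose that $S$ is not alternating. By \refpp{main2} and
\refpp{generation}, $S$ is one of $U_4(2)$, $U_4(3)$, $U_6(2)$, $Sp_6(2)$,
$PSp_6(3)$, $Sp_8(2)$, $\Omega_8^\pm(2)$, $\Omega_{10}^+(2)$, or is a sporadic
group in Table 1. Also $d\le8\beta(S)$. For these degrees, the character tables
give $|\chi(t)|/d\le3/5$, with four exceptions. These are the reflections in
degrees $6,6,7,8$ for $U_4(2)$, $U_4(3)$, $Sp_6(2)$, $\Omega_8^+(2)$. They give
(B), by \cite{ST}.

Suppose that $S=Alt_m$. Then $m\ge7$, and $m\ge12$ unless $\bar t$ is a
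transposition. Apply \refpp{sym}. In case (i)(c) we would have $m\le11$ and
$d/\nu\le11/2$. In case (i)(b), or with the minus sign in (ii), we would have
$d/\nu<3$. So $W$ is the deleted permutation module.

Unless (B) holds, we now have a map $\pi$ with $m/k>45/8$. If $k\ge3$, write
$\pi(t)=(12)(34)(56)u$, where $u$ fixes $1,\dots,7$. Its product with the
conjugate $(23)(45)(67)u$ has order $7$, against \refpp{pairs}. So (A) holds. \eop

\begin{nota}\label{defect}
In case (A), let $A:=\pi(G)$ and $r:=m/k$. Call a constituent {\it standard} if
it is the deleted permutation module of $\pi$, or is a sum of $m$ blocks permuted
by $\pi$. In case (B), let $A$ be the image of $G$ in $PGL(W)$ and let $r:=d_W$.
Call a constituent {\it standard} if it is isomorphic to $W$ or to its complex
conjugate. In both cases $r\ge6$, and we define $S$, $K$, $N$ by \refpp{N}.

The {\it defect} of a constituent $U$ is $\delta_U:=r\nu_U-d_U$. Since
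$d_W\le r\nu_W$, the choice of $W$ gives $\delta_U\ge0$ for all $U$. Since
$\dim V\ge46$,
\begin{equation}\label{total}
\sum_U\delta_U\le8r-46. \tag{$**$}
\end{equation}
\end{nota}

\subsection{The other constituents}

We shall see that a single nonstandard constituent on which $N$ acts
nontrivially is already too much for \eqref{total}. The critical estimate is
that, for every integer $m$,
\begin{equation}\label{critical}
\tfrac12m(m-3)-(8m-45)=\tfrac12(m-9)(m-10)\ge0. \tag{$\dagger$}
\end{equation}

\begin{prop}\label{standard}
Every constituent $U$ of $V$ on which $N$ acts nontrivially is standard.
\end{prop}

\pf Suppose that $U$ is not standard. Then $\nu\le7$, since $W$ is another
constituent. Type (P) is impossible. In each of the other cases we contradict
\eqref{total}, usually by showing that $\delta:=\delta_U\ge8r-45$.

\medskip\noindent{\bf Case 1:} $U$ has type (Q). Then $\Gamma/Z(\Gamma)=A$.

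If $A=Alt_m$, then \refpp{sym}(ii) shows that $U$ is standard or $\nu=m-3\ge9$.
Let $A=Sym_m$, so that $r=m$, and apply \refpp{sym}(i). If $m=6$, then $d\le3\nu$
and $\delta\ge3$. Let $m\ge7$. In case (b), $m\le8$ and
$\delta\ge4(m-2)\ge8m-45$. In case (c), $\delta\ge m(m-3)/2$ and
\eqref{critical} applies.

In case (B), the character tables leave the following possibilities.
\begin{center}
\begin{tabular}{|c|l|c|c|}
\hline
$A$ & $(d,\nu)$ & least $\delta$ & $8r-45$\\ \hline\hline
$U_4(2).2$ & $(6,5),(15,5),(20,5)$ & $10$ & $3$\\
$U_4(3).2$ & $(6,5),(15,5),(21,5),(21,6)$ & $9$ & $3$\\
$Sp_6(2)$ & $(7,6),(8,4),(15,5),(21,5),(21,6),(27,6)$ & $14$ & $11$\\
$\Omega_8^+(2).2$ & $(8,7),(28,7),(35,7)$ & $21$ & $19$\\ \hline
\end{tabular}
\end{center}

\noindent{\bf Case 2:} $U$ has type (I) and $N$ moves a block.

Let $P$ be the group induced on the $n$ blocks, and let $t$ have $k'\le7$
two-cycles there. Then $A$ is a quotient of $P$, and $\delta\ge b(rk'-n)$.

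Suppose that $P=A$. Then $n\le7\alpha+1$, and the action is not that of $\pi$.
From the maximal subgroups of such small index, the actions with $k'\le7$ are as
follows:
\begin{itemize}
\item $Sym_m$ on pairs, with $k'=m-2$ and $rk'-n=m(m-3)/2$;
\item $Sym_6$ on $6$, $10$, $15$ points, with $k'=3,3,6$ and $rk'-n\ge8$;
\item $U_4(2).2$ on $27$ points and $Sp_6(2)$ on $28$ points, with $k'=6$ and
$rk'-n=9$ and $14$.
\end{itemize}
In each case $\delta\ge8r-45$.

Suppose that $P\ne A$. Then $P$ is not almost simple, so $n\le4k'\le28$ by
\refpp{fpr}. A primitive group of degree at most $28$ which involves $Alt_6$ and
is not almost simple is affine of degree $16$. So $A$ is involved in
$GL_4(2)\cong Alt_8$. Then $A=Sym_6$ and $\delta\ge6\cdot4-16\ge3$.

\medskip
In all remaining cases $d\le4\nu$, by \refpp{types} and \refpp{blocks}. So
$\delta\ge(r-4)\nu$.

\medskip\noindent{\bf Case 3:} $d\le4\nu$ and $r=6$.

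The total defect is at most $2$. So $\nu=1$, $d\le4$, and $U$ is rational by
\refpp{rational}. Then $\Gamma$ is a Weyl group of rank at most $4$. No such
group involves $Alt_6$.

\medskip
We may now assume that $r>6$. Then $S$ contains $Alt_7$. It contains $Alt_8$ if
$r=8$, and it contains $Alt_9$ if $r\ne7,8$.

\medskip\noindent{\bf Case 4:} $U$ has type (T), or has type (I) with $N$ fixing
every block.

By \refpp{blocks} and \refpp{feittits}, $\rho(S)\le\nu\le7$. The values of $\rho$
for $Alt_7$, $Alt_8$, $Alt_9$ are $4$, $7$, $8$. So either $r=7$ and
$\delta\ge12$, or $r=8$ and $\delta\ge28$.

\medskip\noindent{\bf Case 5:} $U$ has type (E).

Let $\bar\Gamma$ be the group induced on $\bar R$. It is irreducible and has $A$
as a quotient. If $p$ is odd, then $d\le21$; but $Alt_7$ is not involved in
$SL_2(p)$ or $Sp_4(3)$. So $d=8$ or $16$.

Let $d=8$. The subgroups of $Sp_6(2)$ which involve $Alt_7$ are $Alt_7$, $Sym_7$,
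$Alt_8$, $Sym_8$ and $Sp_6(2)$. So $r\le8$, $\bar\Gamma=A$, and $t$ is a
transvection on $\bar R$. Since $32$ is not a square, $\chi(t)=0$. Thus $\nu=4$
and $\delta=4r-8\ge8r-45$.

Let $d=16$. Then $\nu\ge4$. There is no room in $V$ for $W$ and two constituents
of this kind, so $U$ is rational. Hence $S$ is involved in $\Omega_8^+(2)$, and
$r\in\{7,8,9\}$. We have $\delta=r\nu-16\ge8r-45$ unless $\nu=4$ and $r\ge8$. In
that event $\chi(t)=8$, so $t-1$ has rank $2$ on $\bar R$. Therefore
$\bar\Gamma\le\Omega_8^+(2)$. The maximal subgroups of $\Omega_8^+(2)$ of order
divisible by $7$ are $Sp_6(2)$, $2^6{:}Alt_8$ and $Alt_9$. As $A$ is $Sym_8$,
$Sym_9$ or $\Omega_8^+(2).2$, it follows that $\bar\Gamma=A=Sym_8$. But the only
irreducible $8$-dimensional module for $Sym_8$ over $\FF_2$ is induced from
$Alt_8$. So $t-1$ has rank $4$ on $\bar R$, a contradiction. \eop

\section{How the surviving cases give all systems of large rank}

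\begin{nota}
By \refpp{standard}, $V=V_0\oplus V_1$, where $V_0$ is a sum of standard
constituents and $N$ is trivial on $V_1$. Put $z:=\nu_{V_1}$. Then
$\dim V_1\le rz$, and all $N$-conjugates of $t$ agree on $V_1$.

In case (A), adjoin to $V_0$ one trivial summand for each deleted permutation
module. The result is a sum $V^1\oplus\dots\oplus V^m$ of blocks of some
dimension $b\ge1$, permuted by $\pi$. Let $\epsilon$ be the dimension of the
space negated by $t$ in the sum of the blocks which it fixes. Then
$kb+\epsilon+z=8$.
\end{nota}

\begin{lem}\label{clean}
In case (A), $\epsilon=0$ and $k=1$.
\end{lem}

\pf Suppose that $\epsilon\ge1$. We have $46\le mb+rz=r(8-\epsilon)$. Since
$(2\epsilon+3)(8-\epsilon)\le45$ for all integers $\epsilon$, we get
$r>2\epsilon+3$. So $m\ge2k+1+2\epsilon$.

The involution $t$ is nontrivial on at most $\epsilon$ of its fixed blocks, and
$N$ induces $Alt_m$. So we can choose $N$-conjugates $t',t''$ of $t$ as follows.
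Their images are $(12)$ and $(23)$ if $k=1$, and are $(12)(34)$ and $(23)(45)$ if
$k=2$. The sets of fixed blocks on which they are nontrivial are disjoint, and
they avoid $V^1,\dots,V^{2k+1}$. On the sum of these first $2k+1$ blocks,
$\la t',t''\ra$ acts as on $b$ copies of the permutation module. So $t't''$ has
order $2k+1$ there. It has order $2$ on the sum of the other blocks, and it is
trivial on $V_1$. Thus it has order $10$, or it has order $6$ with no primitive
sixth root of unity as an eigenvalue. Both contradict \refpp{pairs}.

So $\epsilon=0$. If $k=2$, take $N$-conjugates of $t$ with images $(12)(45)$ and
$(23)(67)$. Their product has order $3$ on $V^1\oplus V^2\oplus V^3$, has order
$2$ on the sum of the other blocks, and is trivial on $V_1$. This contradicts
\refpp{pairs}(iv). \eop

\begin{lem}\label{zero}
$V_1=0$.
\end{lem}

\pf There are $N$-conjugates $M',M''$ of $M$ such that $t\,t_{M'}$ and
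$t\,t_{M''}$ have orders $3$ and $2$ on $V_0$, and neither $t_{M'}$ nor $t_{M''}$
shares a nonzero negated vector in $V_0$ with $t$. In case (A), use
\refpp{clean} with an adjacent and a disjoint transposition. In case (B), use two
reflections. The products are trivial on $V_1$, so they have orders $3$ and $2$
on $V$. Moreover $M\cap M'=M\cap V_1=M\cap M''$, and this lattice has rank $z$.
By \refpp{pairs}(i) and (ii), it is $0$. \eop

\noindent{\bf Proof of \refpp{main1}.}
Suppose that (A) holds. By \refpp{clean} and \refpp{zero}, $b=8$. Any two
invariant positive Hermitian forms on a $G$-module are equivalent under a
$G$-automorphism. So we may assume that the blocks are orthogonal for a Hermitian
form which extends the form of $L(\X)$.

Let $\X_{ij}$ be the set of $M\in\X$ with $\pi(t_M)=(ij)$. For such $M$, the
involution $t_M$ interchanges $V^i$ and $V^j$ and is trivial on the other blocks.
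So $M\le V^i\oplus V^j$, and its projections to $V^i$ and $V^j$ halve all inner
products. The images are copies of $E_8$ which span these blocks. If
$M'\in\X_{il}$ with $l\ne j$, then the projections of $M$ and $M'$ to $V^i$ have
integral inner products with each other. Being unimodular, they are equal. Hence
all members of $\bigcup_j\X_{ij}$ project onto a single lattice $E^i\cong E_8$
in $V^i$.

Identify each $E^i$ with $E$ in such a way that $M_{1j}(1)\in\X$ for all $j>1$.
Then $\X_{ij}=\{M_{ij}(h)\mid h\in H_{ij}\}$ for a subset $H_{ij}$ of $O(E)$. Now
$G$ contains all permutations of the summands, so $H:=H_{ij}$ is independent of
$(i,j)$. The involution of $M_{23}(h')$ takes $M_{12}(h)$ to $M_{13}(h'h)$, so
$H$ is a group. By \refpp{diagonal}, $H$ is rootless, $\X=\X(m,H)$, and the
uniqueness statement holds.

Suppose that (B) holds. By \refpp{zero}, $G$ is the reflection group itself. If
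$G$ is the Weyl group of $\Phi$, then $\RR\otimes L(\X)$ is isometric to
$\Phi\otimes F$, where $F$ is an $8$-dimensional Euclidean space with trivial
action. We have $M=a\otimes E$ for a root $a$ and a lattice $E\cong E_8$ in $F$.
By transitivity, $\X=\X(\Phi)$.

If $G=G_{34}$, then in the same way $\RR\otimes L(\X)=W\otimes_\CC F$, where $F$
is Hermitian of dimension $4$, and $M=a\otimes E$. The central element $\omega$
of $G$ commutes with $t_M$, so it preserves $M$. Thus $E$ is a
$\ZZ[\omega]$-lattice. The fixed point free elements of order $3$ in $O(E_8)$ are
all conjugate, so $\X\cong\X(K_{12})$.

The last sentence of the theorem is proved in the appendix. \eop

\appendix

\section{A transitive system of rank 45}

Take a Euclidean space with orthonormal basis $e_{ij}=e_{ji}$,
$1\le i<j\le10$. The Weyl group of $D_{10}$, a group of signed permutations of
$x_1,\dots,x_{10}$, acts on the $e_{ij}$ as on the monomials $x_ix_j$. This action
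is irreducible. Realize $E_8$ as $D_8^+$ on the coordinates $3,\dots,10$, and put
\[
M:=\Big\{\sum_{k=3}^{10}a_k(e_{1k}-e_{2k})\ \Big|\ a\in D_8^+\Big\}\cong EE_8 .
\]
Then $t_M$ is induced by the reflection in the root $x_1-x_2$, and the stabilizer
of this root preserves $M$. So the orbit $\X$ of $M$ has one member for each
pair of opposite roots.

\begin{prop}
$\X$ is a transitive system of rank $45$ which is not diagonal.
\end{prop}

\pf To prove that the sum $L$ of the members is integral, it suffices to pair $M$
with the members belonging to $x_1+x_2$, $x_3-x_4$ and $x_1-x_3$. Let $a$ and $b$
be the coefficient vectors. The inner products are, respectively,
\[
0,\qquad(a_3-a_4)(b_1-b_2),\qquad a_3b_2+\sum_{k\ge4}a_kb_k .
\]
All are integers; the last is an inner product in $D_8^+$.

Regard the $e_{ij}$ as the edges of the complete graph on ten vertices. The
coordinates of a vector in $L$ lie in $\frac12\ZZ$. Those which are not integers
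form the cut defined by an even set of vertices, since this holds for the
generators. A nonempty cut of this kind has at least $16$ edges, so the vector
then has norm at least $4$. A root of $L$ would therefore have the form
$\pm e_{ij}\pm e_{kl}$, with two distinct edges. Some pair of vertices defines a
cut containing exactly one of these edges. A vector of $L$ which is
half-integral on that cut would have nonintegral inner product with the root.
So $L$ is rootless.

The group $G(\X)\cong2^8{:}Sym_{10}$ is transitive on $\X$, and the rank is $45$
by irreducibility. A diagonal system whose group has the composition factor
$Alt_{10}$ has rank at least $72$. \eop

\end{document}
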